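\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Irreducible representations without orbit frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\pi$ be an irreducible unitary representation of a second countable
locally compact group $G$. The orbit-frame problem asks whether some orbit of
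$\pi$ contains a frame. We show that in general the answer is no, already for
the integer Heisenberg group. If $G$ is nilpotent of class two, or countable
and virtually nilpotent, we prove that all its irreducible representations
have orbit frames if and only if $G$ is of type I. The counterexamples also
admit no weighted, continuous or finitely generated orbit frames, and no
resolution of the identity by coherent states, whatever the fiducial state.
The same is true of the Fock representation of the Weyl relations with
infinitely many degrees of freedom.
\end{abstract}

\section{Introduction and preliminaries}

Suppose that $\pi$ is a unitary representation of a second countable locally
compact group $G$ on a Hilbert space $\cH$. A vector $v\in\cH$, called the
window, and a countable set $\Gamma\subset G$ generate an \textbf{orbit frame}
if there are constants $0<c\leq B<\infty$ with
\[
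c\|x\|^{2}\leq\sum_{g\in\Gamma}|\ip{x}{\pi(g)v}|^{2}\leq B\|x\|^{2}
\qquad(x\in\cH).
\]
Neither regularity of $v$ nor structure of $\Gamma$ is required. The
\textbf{orbit-frame problem}, as formulated in \cite{Oussa26}, is to decide
whether such a pair exists. Reducible representations may have none, as the
translations on $L^{2}(\mathbb{R})$ show \cite{CDH}. We are concerned with the
following question: does every \emph{irreducible} representation have an orbit
frame?

The known results are positive. Integrable representations are covered by
coorbit theory \cite{FG}. Square-integrable representations have continuous
frames by the orthogonality relations \cite{DM}, and Freeman and Speegle proved
that every bounded continuous frame can be sampled to give a frame \cite{FS}.
Orthonormal bases in orbits were constructed for large classes of
representations of nilpotent Lie groups by Gr\"ochenig and Rottensteiner
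\cite{GR} and by Oussa \cite{Oussa24}. The most general result we know is due
to Oussa \cite{Oussa26}. It gives nearly Parseval orbit frames for all
infinite-dimensional irreducible representations of exponential solvable Lie
groups, of connected semisimple Lie groups with finite center, and of
$\mathrm{SL}_{d}$ over local fields. To our knowledge, no irreducible
representation without an orbit frame has been exhibited.

The purpose of this paper is to answer the question in the negative, and to
determine, within two classes of groups, exactly where the failure occurs. The
closest nonexistence theorem is that of de Dios Pont, Liehr and Taylor
\cite{DLT} and of Fu, Song and Wang \cite{FSW}: Cantor measures with odd base
have no Fourier frames. Our proof ends as the proof in \cite{DLT} does. The
coefficients of a sequence of test vectors are dominated by those of one fixed
vector, and dominated convergence contradicts the lower frame bound. For
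Fourier frames, however, the group is abelian and the window is prescribed.
Here every window must be excluded, and this cannot be done by approximation,
because frame bounds are not continuous in the window. Indeed, the frames of
\cite{Oussa26} are produced by components of the window of arbitrarily small
norm.

\subsection{Notation}

\begin{itemize}
\item Groups are second countable and Hausdorff. Representations are unitary,
strongly continuous, and act on separable Hilbert spaces. Inner products are
linear in the first variable.

\item $\T$ is the circle group, and $\widehat{A}$ is the dual of a locally
compact abelian group $A$.

\item For a complex Borel measure $m$ on $G$ of total variation $\|m\|$, we put
$\pi(m)=\int\pi(g)\,dm(g)$.

\item When a measure $\nu$ is fixed, $F_{n}\approx F_{n}'$ means
$\|F_{n}-F_{n}'\|_{L^{2}(\nu)}\to0$.
\end{itemize}

\subsection{Nilpotent groups of class two}

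A representation $\pi$ of $G$ has \textbf{scalar commutators} if
\[
\pi(g)\pi(k)=\beta(g,k)\,\pi(k)\pi(g)\qquad(g,k\in G)
\]
with $\beta(g,k)\in\T$. In that case $\beta$ is a continuous bicharacter. A
\textbf{reflection} for $\pi$ is a unitary operator $J$ such that
$J\pi(g)J^{-1}\in\T\,\pi(g)^{-1}$ for all $g$. Factor representations of groups
of class two have scalar commutators, and their study reduces to the following
setting.

\begin{condition}\label{cond}
$E$ is a locally compact group containing $\T$ as a closed central subgroup,
the quotient $A=E/\T$ is abelian, and the pairing induced on $A$ by the
commutator $\beta(g,k)=gkg^{-1}k^{-1}\in\T$ is nondegenerate.
\end{condition}

For such a group, define
\[
h:A\to\widehat{A},\qquad h(a)=\beta(a,\cdot).
\]
We also write $h(g)$ for $h(g\T)$. The homomorphism $h$ is continuous and
injective. Its image has trivial annihilator and is therefore dense. A
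representation of $E$ is \textbf{genuine} if every $t\in\T$ acts as $tI$.
Baggett and Kleppner \cite[\S3]{BK} proved the following.

\begin{quote}
(BK) All genuine representations of $E$ are of type I if and only if $h$ is an
isomorphism of topological groups. In that case $E$ has exactly one genuine
irreducible representation, up to equivalence.
\end{quote}

\subsection{Time-frequency analysis and coherent states}

The following examples indicate the range of the results.

\begin{itemize}
\item (\textbf{Gabor systems}) For $A=\mathbb{R}^{2d}$ with its symplectic
pairing, $h$ is an isomorphism. Orbit frames are Gabor frames, and
$Jf(s)=f(-s)$ is a reflection.

\item (\textbf{The integer Heisenberg group}) Let $\theta$ be irrational. Pairs
of unitaries with $u_{1}u_{2}=e^{2\pi i\theta}u_{2}u_{1}$ are representations
of the integer Heisenberg group. They are also the genuine representations of a
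group $E$ with $A=\Z^{2}$. Here $h:\Z^{2}\to\T^{2}$ is not onto.

\item (\textbf{Spin chains}) The Pauli operators on an infinite chain of qubits
generate a countable, locally finite group of class two. It is the subject of
Section \ref{sec:toy}.

\item (\textbf{The Fock representation}) Let $(e_{j})_{j\geq0}$ be the number
basis of the harmonic oscillator and let $D(u)$, $u\in\C$, be the displacement
operators, so that
\begin{equation}\label{eq:disp}
D(u)e_{0}=e^{-|u|^{2}/2}\sum_{j\geq0}\frac{u^{j}}{\sqrt{j!}}\,e_{j}.
\end{equation}
Fock space is the tensor product of countably many oscillators, with reference
vector $e_{0}$ in each factor. The Heisenberg group $\ell^{2}\times\T$, which
is Polish but not locally compact, acts on it continuously and irreducibly by
$\pi(z,t)=t\bigotimes_{n}D(z_{n})$; see \cite[Proposition 5.2.4]{BR}.
\end{itemize}

\subsection{Overview of the main results}

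We shall exclude more than discrete frames. Given a positive trace-class
operator $\rho$ on $\cH$ and a positive Borel measure $\nu$ on $G$, put
\[
I_{\rho,\nu}(x)=\int_{G}\ip{\pi(g)\rho\,\pi(g)^{-1}x}{x}\,d\nu(g).
\]
If $\rho=\ip{\cdot}{v}v$, we write $v$ in place of $\rho$. Thus
$I_{v,\nu}(x)=\int|\ip{x}{\pi(g)v}|^{2}\,d\nu(g)$.

\begin{definition}
We call $(\rho,\nu)$ a \textbf{Bessel pair}, with bound $B$, if
$I_{\rho,\nu}(x)\leq B\|x\|^{2}$ for all $x$. A sequence of unit vectors
$(w_{n})$ is \textbf{invisible} for $\pi$ if $I_{\rho,\nu}(w_{n})\to0$ for
every Bessel pair $(\rho,\nu)$.
\end{definition}

The sequence does not depend on the pair. Its existence therefore has the
following consequences.

\begin{enumerate}
\item No frame consists of scalar multiples of vectors taken from finitely many
orbits.

\item No weak integral $\int\pi(g)\rho\,\pi(g)^{-1}d\nu(g)$ is bounded and
invertible. In particular, none is a resolution of the identity.

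\item There are no $v$, $g_{k}$, $y_{k}$ such that
$x=\sum_{k}\ip{x}{y_{k}}\pi(g_{k})v$ unconditionally for every $x$. Indeed, by
a theorem of Tselishchev \cite{Ts}, suitable scalar multiples of the vectors
$\pi(g_{k})v$ would then form a frame.
\end{enumerate}

\begin{theorem}\label{thm:ext}
Let $E$ satisfy Condition \ref{cond}. If $h$ is not an isomorphism of
topological groups, then $E$ has a genuine irreducible representation with an
invisible sequence.
\end{theorem}

For instance, for every irrational $\theta$ there is an irreducible pair of
unitaries with $u_{1}u_{2}=e^{2\pi i\theta}u_{2}u_{1}$ such that, for any $v$,
no subfamily of $(u_{1}^{j}u_{2}^{k}v)_{j,k\in\Z}$ is a frame.

\begin{theorem}\label{thm:two}
Let $G$ be a locally compact nilpotent group of class at most two. Every
irreducible representation of $G$ has an orbit frame if and only if $G$ is of
type I. If $G$ is not of type I, then some irreducible representation has an
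invisible sequence.
\end{theorem}

\begin{theorem}\label{thm:discrete}
Let $G$ be a countable group. If a subgroup of finite index maps onto a
virtually nilpotent group which is not virtually abelian, then some irreducible
representation of $G$ has an invisible sequence. In particular, a countable
virtually nilpotent group has orbit frames in all its irreducible
representations if and only if it is virtually abelian.
\end{theorem}

The first assertion applies to every group having a subgroup of finite index
with a nonabelian free quotient, such as the fundamental group of a closed
hyperbolic surface. We do not know whether the second assertion extends to all
countable groups.

\begin{theorem}\label{thm:fock}
The Fock representation of $\ell^{2}\times\T$ has an invisible sequence.
\end{theorem}

The argument has three steps.

\begin{enumerate}
\item A reflection exchanges the window and the analyzed vector. For a dense set
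of analyzed vectors, this restores continuity in the window (Lemma
\ref{lem:reflection}).

\item Suppose that $\pi$ has asymptotically central copies of a matrix algebra,
on which all vectors are asymptotically in one pure state with nowhere
vanishing ambiguity function. Exciting these copies gives an invisible sequence
(Proposition \ref{prop:obstruction}).

\item If $h$ is not an isomorphism, then a generic symmetric pure state of $E$
has such copies (Proposition \ref{prop:dense}). The use of approximate matrix
algebras in the absence of the type I property goes back to Glimm
\cite{Glimm}.
\end{enumerate}

\section{A toy example}\label{sec:toy}

We begin with an explicit counterexample in which the first two steps require
no machinery. Put
\[
U=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad
V=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad
\mathcal{W}=\{I,U,V,UV\}.
\]
Fix an orthonormal basis $(\psi,\phi)$ of $\C^{2}$, and let $\cH$ be the tensor
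product of countably many copies of $\C^{2}$ with reference vector
$\Omega=\psi\otimes\psi\otimes\cdots$. Let $G$ be the countable group of
operators
\[
g=\pm g_{1}\otimes g_{2}\otimes\cdots,\qquad
g_{n}\in\mathcal{W},\quad g_{n}=I\text{ for all large }n.
\]
Let $P_{n}$ and $T_{n}$ act on the $n$th factor as $\ip{\cdot}{\psi}\psi$ and
$\ip{\cdot}{\psi}\phi$. Both are linear combinations of four elements of $G$
with coefficients independent of $n$, and $P_{n}\to I$ strongly. The vector
$\Omega$ is cyclic, and $P_{1}\cdots P_{n}$ tends strongly to the projection
onto $\C\Omega$. Hence $G$ acts irreducibly.

If $\ip{\psi}{W\psi}=0$ for some $W\in\mathcal{W}$, then applying $W$ to finite
sets of factors of $\Omega$ produces an orthonormal basis. We claim that for
\emph{every other} $\psi$ there is no orbit frame.

So assume that $\ip{\psi}{W\psi}\neq0$ for all $W\in\mathcal{W}$. Let $v\neq0$
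and $\Gamma\subset G$ satisfy the upper frame inequality, and let $\nu$ be
counting measure on $\Gamma$. Since $g^{-1}=\pm g$ and $gk=\pm kg$ in $G$,
\begin{equation}\label{eq:toy}
\sum_{g\in\Gamma}|\ip{kv}{gy}|^{2}
=\sum_{g\in\Gamma}|\ip{k^{-1}y}{gv}|^{2}\leq B\|y\|^{2}
\qquad(k\in G,\ y\in\cH).
\end{equation}
We apply (\ref{eq:toy}) to $y=v-P_{n}v$, and we also apply the upper frame
inequality to this vector. As functions of $g$, we obtain
\[
\ip{T_{n}v}{gv}\approx\ip{T_{n}v}{gP_{n}v},\qquad
\ip{P_{n}v}{gP_{n}v}\approx\ip{P_{n}v}{gv}\approx\ip{v}{gv}.
\]
Separating the $n$th factor, we have $P_{n}v=\psi\otimes v'$ and
$T_{n}v=\phi\otimes v'$ with the same $v'$. Therefore
\[
\ip{T_{n}v}{gP_{n}v}=\kappa_{n}(g)\ip{P_{n}v}{gP_{n}v},\qquad
\kappa_{n}(g)=\frac{\ip{\phi}{g_{n}\psi}}{\ip{\psi}{g_{n}\psi}}.
\]
The functions $\kappa_{n}$ are uniformly bounded, so
$\ip{T_{n}v}{gv}\approx\kappa_{n}(g)\ip{v}{gv}$. For each $g$ we have
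$\kappa_{n}(g)=0$ when $n$ is large. Dominated convergence now gives
\[
\sum_{g\in\Gamma}|\ip{T_{n}v}{gv}|^{2}\to0,
\qquad\text{whereas}\qquad
\|T_{n}v\|=\|P_{n}v\|\to\|v\|.
\]
Thus there is no lower frame bound.

\section{Intermediate results}

\subsection{Reflections}

In this subsection and the next, $\pi$ is an irreducible representation of a
group $G$, with scalar commutators and a reflection $J$. Local compactness is
not needed. For $v\neq0$, the subspace
\[
\mathcal{D}_{v}=\operatorname{span}\{\pi(k)Jv:k\in G\}
\]
is dense. If $(v,\nu)$ is a Bessel pair with $v\neq0$, then testing against
$\pi(g)v$ shows that $\nu$ is finite near each $g$. So $\nu$ is
$\sigma$-finite.

\begin{lemma}\label{lem:reflection}
Let $(v,\nu)$ be a Bessel pair with bound $B$ and $v\neq0$. For every complex
measure $m$ and every $y\in\cH$,
\[
\Big(\int_{G}|\ip{\pi(m)Jv}{\pi(g)y}|^{2}\,d\nu(g)\Big)^{1/2}
\leq\sqrt{B}\,\|m\|\,\|y\|.
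\]
\end{lemma}

\begin{proof}
The operators $\pi(g)^{-1}\pi(k)J$ and $\pi(k)J\pi(g)$ differ by a factor in
$\T$. Hence
\[
|\ip{\pi(k)Jv}{\pi(g)y}|=|\ip{\pi(k)J\pi(g)v}{y}|
=|\ip{J^{-1}\pi(k)^{-1}y}{\pi(g)v}|.
\]
This proves the estimate for a point mass. Minkowski's integral inequality
gives the general case.
\end{proof}

\begin{lemma}\label{lem:reduction}
Let $T_{n}=\pi(m_{n})$ with $\sup_{n}\|m_{n}\|<\infty$, and suppose that
$\|T_{n}\xi\|\to1$ for some $\xi$. Assume that $I_{v,\nu}(T_{n}x)\to0$ whenever
$(v,\nu)$ is a Bessel pair, $v\neq0$ and $x\in\mathcal{D}_{v}$. Then $\pi$ has
an invisible sequence.
\end{lemma}

\begin{proof}
For a Bessel pair, $I_{\rho,\nu}^{1/2}$ is a bounded seminorm. Since the $T_{n}$
are uniformly bounded, the set of $x$ with $I_{\rho,\nu}(T_{n}x)\to0$ is
closed. In particular, the hypothesis extends to all $x\in\cH$.

Let $(\rho,\nu)$ be a Bessel pair with $\rho\neq0$. Write
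$\rho=\sum_{j}\ip{\cdot}{v_{j}}v_{j}$ with $v_{j}\neq0$ and
$\sum_{j}\|v_{j}\|^{2}<\infty$. Then $I_{\rho,\nu}=\sum_{j}I_{v_{j},\nu}$, and
each $(v_{j},\nu)$ is a Bessel pair. Fix $x\in\mathcal{D}_{v_{1}}$. Lemma
\ref{lem:reflection}, applied to $(v_{1},\nu)$, gives
$I_{v_{j},\nu}(T_{n}x)\leq C\|v_{j}\|^{2}$ with $C$ independent of $j$ and $n$.
Each term tends to zero, so $I_{\rho,\nu}(T_{n}x)\to0$. By density this holds
for $x=\xi$. The vectors $T_{n}\xi/\|T_{n}\xi\|$, for large $n$, form an
invisible sequence.
\end{proof}

\subsection{Asymptotically central matrix algebras}

Fix an integer $p\geq2$ and a primitive $p$th root of unity $\zeta$. Let $\fB$
be the $*$-algebra generated by two unitaries with $UV=\zeta VU$. It has the
linear basis
\[
W_{k}=U^{k_{1}}V^{k_{2}}\qquad(k\in\Z^{2}),
\]
and $\iota(W_{k})=W_{-k}$ defines an involutive $*$-automorphism. Let $\fB$ act
on $\C^{p}$, with basis $(\delta_{j})_{j\in\Z/p\Z}$, by
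$U\delta_{j}=\zeta^{j}\delta_{j}$ and $V\delta_{j}=\delta_{j+1}$. The $W_{k}$
with $0\leq k_{1},k_{2}<p$ act as a basis of the matrix algebra. Consequently
the kernel of the action is generated by the central elements
\[
D_{1}=U^{p}-1,\qquad D_{2}=V^{p}-1.
\]

Put $\psi_{0}=e^{i}\delta_{0}+\sum_{j}\delta_{j}$ and
$\psi=\psi_{0}/\|\psi_{0}\|$. For $0\leq k_{1},k_{2}<p$,
\[
\ip{W_{k}\psi_{0}}{\psi_{0}}
=p\,\mathbf{1}_{\{k_{1}=0\}}+\mathbf{1}_{\{k_{2}=0\}}
+e^{-i}+e^{i}\zeta^{k_{1}k_{2}}.
\]
If $k_{1}k_{2}=0$, this number is positive. Otherwise it is nonzero because
$e^{2i}$ is not a root of unity. Hence
\begin{equation}\label{eq:nonzero}
\ip{\psi}{W_{k}\psi}\neq0\qquad(k\in\Z^{2}).
\end{equation}

Fix $Q=\sum_{k}q_{k}W_{k}\in\fB$ acting as the orthogonal projection onto
$\C\psi$, and put
\[
D_{3}=Q-1,\qquad\fL=\{R\in\fB:R\psi=0\}.
\]
If $R\in\fL$, then $R=RQ-RD_{3}$ and $RQ$ acts as zero. Therefore
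\begin{equation}\label{eq:ideal}
\fL=\fB D_{1}+\fB D_{2}+\fB D_{3}.
\end{equation}
The flip $\delta_{j}\mapsto\delta_{-j}$ implements $\iota$ and fixes $\psi$, so
$\iota(\fL)=\fL$.

For $a,b\in G$, let $\Theta_{a,b}$ be the linear map on $\fB$ given by
$\Theta_{a,b}(W_{k})=\pi(a^{k_{1}}b^{k_{2}})$. We call a sequence
$(a_{n},b_{n})$ in $G\times G$ \textbf{$\zeta$-central} if
$\beta(a_{n},\cdot)\to1$ and $\beta(b_{n},\cdot)\to1$ uniformly on compact
sets, and $\beta(a_{n},b_{n})\to\zeta$. For such a sequence we write
$\Theta_{n}=\Theta_{a_{n},b_{n}}$. Checking on basis elements, one finds that
\begin{equation}\label{eq:asym}
\Theta_{n}(RS)-\Theta_{n}(R)\Theta_{n}(S)\to0,\qquad
\Theta_{n}(R^{*})-\Theta_{n}(R)^{*}\to0,\qquad
[\Theta_{n}(R),\pi(g)]\to0
\end{equation}
in operator norm, the last limit being uniform for $g$ in compact sets. For
fixed $R$, we have $\Theta_{n}(R)=\pi(m_{n})$ with finitely supported measures
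of bounded total variation.

\begin{proposition}\label{prop:obstruction}
Suppose that there are a $\zeta$-central sequence and a unit vector $\xi$ such
that $\Theta_{n}(D_{j})\xi\to0$ for $j=1,2,3$. Then $\pi$ has an invisible
sequence.
\end{proposition}

\begin{proof}
Since $\xi$ is cyclic, (\ref{eq:ideal}) and (\ref{eq:asym}) imply that
\begin{equation}\label{eq:strong}
\Theta_{n}(R)\to0\text{ strongly for every }R\in\fL.
\end{equation}
Choose a unit vector $\phi\in\C^{p}$ orthogonal to $\psi$, and an element
$T\in\fB$ acting as $\ip{\cdot}{\psi}\phi$. Then $T^{*}T-1\in\fL$, so
$\|\Theta_{n}(T)\xi\|\to1$. Fix a Bessel pair $(v,\nu)$ with $v\neq0$, fix
$x\in\mathcal{D}_{v}$, and define functions on $G$ by
\[
f_{n}(R)(g)=\ip{\Theta_{n}(R)x}{\pi(g)v}\qquad(R\in\fB).
\]
By Lemma \ref{lem:reduction}, it suffices to prove that $f_{n}(T)\approx0$.

\smallskip
\emph{Step 1: two families of relations.} The Bessel bound and
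(\ref{eq:strong}) give
\begin{equation}\label{eq:right}
f_{n}(R)\approx0\qquad(R\in\fL).
\end{equation}
Next, let $D=\sum_{k}d_{k}W_{k}\in\fL$ and let $R\in\fB$ be arbitrary. Since
$\Theta_{n}(D)v\to0$, Lemma \ref{lem:reflection} gives
\[
\ip{\Theta_{n}(R)x}{\pi(g)\Theta_{n}(D)v}\approx0.
\]
Put $\gamma_{n}(g)=(\gamma_{n,1}(g),\gamma_{n,2}(g))
=(\beta(g,a_{n}),\beta(g,b_{n}))$, and write
$\gamma^{k}=\gamma_{1}^{k_{1}}\gamma_{2}^{k_{2}}$ for $\gamma\in\T^{2}$. Then
$\pi(g)\Theta_{n}(W_{k})=\gamma_{n}(g)^{k}\,\Theta_{n}(W_{k})\pi(g)$. Moving
$\Theta_{n}(W_{k})$ to the first variable and using (\ref{eq:asym}), we get
\begin{equation}\label{eq:left}
\sum_{k}\overline{d_{k}\gamma_{n}^{k}}\;f_{n}(W_{k}^{*}R)\approx0.
\end{equation}

\smallskip
\emph{Step 2: rounding to roots of unity.} Take $D=D_{1}$ in (\ref{eq:left}).
By (\ref{eq:right}) we have $f_{n}(U^{-p}R)\approx f_{n}(R)$. It follows that
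$|\gamma_{n,1}^{p}-1|f_{n}(R)\approx0$. In the same way, $D=D_{2}$ gives
$|\gamma_{n,2}^{p}-1|f_{n}(R)\approx0$.

Let $\eta_{n,j}(g)$ be a $p$th root of unity nearest to $\gamma_{n,j}(g)$,
chosen in a Borel way, and put $\eta_{n}=(\eta_{n,1},\eta_{n,2})$. Since
$|\gamma_{n,j}-\eta_{n,j}|\leq|\gamma_{n,j}^{p}-1|$, we obtain
\[
|\gamma_{n}^{k}-\eta_{n}^{k}|\,f_{n}(R)\approx0\qquad(k\in\Z^{2},\ R\in\fB).
\]
Thus (\ref{eq:left}) remains true with $\eta_{n}$ in place of $\gamma_{n}$.

\smallskip
\emph{Step 3: domination.} Let $\eta$ be one of the $p^{2}$ pairs of $p$th
roots of unity. Let $\chi_{n,\eta}$ be the indicator function of
$\{g:\eta_{n}(g)=\eta\}$, and put $Q_{\eta}=\sum_{k}q_{k}\eta^{k}W_{k}$. The
rounded relation with $D=D_{3}$ says that
\begin{equation}\label{eq:project}
\chi_{n,\eta}\,f_{n}(R)\approx\chi_{n,\eta}\,f_{n}(Q_{\eta}^{*}R)
\qquad(R\in\fB).
\end{equation}
Because $\zeta$ is primitive, there is $l\in\Z^{2}$ with
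$W_{l}W_{k}W_{l}^{*}=\eta^{k}W_{k}$ for all $k$. We take $l=0$ if $\eta=(1,1)$.
Then $Q_{\eta}$ and $Q_{\eta}^{*}$ act as the orthogonal projection onto
$\C W_{l}\psi$. By (\ref{eq:nonzero}) we may define
\[
\kappa_{\eta}=\frac{\ip{\phi}{W_{l}\psi}}{\ip{\psi}{W_{l}\psi}}.
\]
With this choice $Q_{\eta}^{*}T-\kappa_{\eta}Q_{\eta}^{*}\in\fL$, and
$\kappa_{(1,1)}=0$. Now (\ref{eq:project}) and (\ref{eq:right}) give
\[
\chi_{n,\eta}f_{n}(T)\approx\chi_{n,\eta}f_{n}(Q_{\eta}^{*}T)
\approx\kappa_{\eta}\chi_{n,\eta}f_{n}(Q_{\eta}^{*})
\approx\kappa_{\eta}\chi_{n,\eta}f_{n}(1).
\]
Summing over $\eta$, we arrive at
\[
f_{n}(T)(g)\approx\kappa_{\eta_{n}(g)}\,\ip{x}{\pi(g)v}.
\]
The right side is dominated by a fixed function in $L^{2}(\nu)$. For each $g$
it vanishes when $n$ is large, since $\gamma_{n}(g)\to(1,1)$. Hence
$f_{n}(T)\approx0$.
\end{proof}

\subsection{Symmetric pure states}

Throughout this subsection, $E$ satisfies Condition \ref{cond} and $h$ is not
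an isomorphism of topological groups. The group $\widehat{A}$ is metrizable.

\begin{lemma}\label{lem:pairs}
There is a root of unity $\zeta\neq1$ for which $E$ has a $\zeta$-central
sequence.
\end{lemma}

\begin{proof}
Let $\cO$ be an open neighborhood of $1$ in $\widehat{A}$. We claim that there
are $a,b\in h^{-1}(\cO)$ with $\operatorname{Re}\beta(a,b)<0$. Suppose not.
Since $h(A)\cap\cO$ is dense in $\cO$, the set $h^{-1}(\cO)$ is then contained
in
\[
C=\{a\in A:\operatorname{Re}\chi(a)\geq0\text{ for all }\chi\in\cO\}.
\]
If $\chi,\chi^{2},\ldots,\chi^{m}\in\cO$, then $|\chi(a)-1|\leq2/m$ for all
$a\in C$. So $C$ is a closed equicontinuous set of characters of $\widehat{A}$.
It is compact by Ascoli's theorem and Pontryagin duality. The compact set
$h(C)$ contains $h(A)\cap\cO$, hence contains $\cO$. Thus the dense subgroup
$h(A)$ is open, and $h$ is onto. By the open mapping theorem $h$ is an
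isomorphism, a contradiction.

Let $\Lambda\subset\T$ be the set of limits of sequences $\beta(a_{n},b_{n})$
with $h(a_{n})\to1$ and $h(b_{n})\to1$. By the claim, $\Lambda$ contains some
$z\neq1$. A diagonal argument shows that $\Lambda$ is closed. Replacing $a_{n}$
by a fixed power shows that it is stable under taking powers. So $\Lambda$
contains the closed subgroup generated by $z$, and with it a nontrivial root of
unity.
\end{proof}

We fix such a $\zeta$, let $p$ be its order, and use the corresponding algebra
$\fB$. The automorphism in the next lemma is an analogue of the symmetry of
Mumford's theta groups \cite{Mumford}.

\begin{lemma}\label{lem:alpha}
There is a continuous involutive automorphism $\alpha$ of $E$ which fixes $\T$
pointwise and satisfies $\alpha(g)\in\T g^{-1}$ for all $g$. It can be chosen so
that some genuine irreducible representation has a unit vector whose positive
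definite function is $\alpha$-invariant.
\end{lemma}

\begin{proof}
Let $L$ be a maximal abelian subgroup of $E$. It is closed, contains $\T$, and
is its own centralizer. Extend the identity character of $\T$ to a character
$\lambda$ of $L$. Consider the closed subgroups
\[
F=\{(g,g')\in E\times E:gg'\in\T\},\qquad F_{0}=\{(t,t):t\in\T\}.
\]
Since $\beta(g^{-1},k^{-1})=\beta(g,k)$, the locally compact group $F/F_{0}$ is
abelian. The character $(l,l')\mapsto\lambda(l')/\lambda(l)$ of
$F\cap(L\times L)$ is trivial on $F_{0}$. It therefore extends to a continuous
character $\vartheta$ of $F$. As $\vartheta(1,t)=t$, the kernel of $\vartheta$
is the graph of the continuous map
\[
\alpha(g)=c(g)g^{-1},\qquad c(g)=\vartheta(g,g^{-1})^{-1}.
\]
Thus $\alpha$ is a homomorphism. It fixes $\T$ pointwise, preserves $L$, and
satisfies $\lambda\circ\alpha=\lambda$ on $L$. Moreover
$\alpha^{2}(g)=c(g)\alpha(g)^{-1}=g$.

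Let $\pi_{0}=\operatorname{ind}_{L}^{E}\lambda$, a genuine representation whose
space may be identified with $L^{2}(E/L)$. Each $l\in L$ acts as a constant
times multiplication by a character of $E/L$. These characters separate points,
because $L$ is its own centralizer. So an operator commuting with $\pi_{0}$ is
a multiplication operator, and it is scalar by translation invariance. Hence
$\pi_{0}$ is irreducible.

On $\lambda$-equivariant functions on $E$, the map $J_{0}f=f\circ\alpha$ is a
unitary involution with $J_{0}\pi_{0}(g)J_{0}=\pi_{0}(\alpha(g))$. Any unit
eigenvector of $J_{0}$ has the required property.
\end{proof}

Fix such an $\alpha$. Let $\cP$ be the set of pure continuous positive definite
functions $\omega$ on $E$ such that
\[
\omega(t)=t\quad(t\in\T),\qquad\omega\circ\alpha=\omega,
\]
with the topology of uniform convergence on compact sets. It is nonempty by
Lemma \ref{lem:alpha}.

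The space $\cP$ is Polish. Indeed, the normalized pure functions are the nonzero
extreme points of a weak$^{*}$ compact metrizable convex subset of
$L^{\infty}(E)$, so they form a $G_{\delta}$ set. On them the weak$^{*}$
topology agrees with uniform convergence on compact sets, by Raikov's theorem
\cite[13.5.2]{Dixmier}. The two conditions above are closed.

For $\omega\in\cP$, let $(\pi_{\omega},\xi_{\omega})$ be the GNS pair. The
representation $\pi_{\omega}$ is genuine and irreducible, and
\begin{equation}\label{eq:J}
J\pi_{\omega}(g)\xi_{\omega}=\pi_{\omega}(\alpha(g))\xi_{\omega}
\end{equation}
defines a reflection with $J^{2}=I$ and $J\xi_{\omega}=\xi_{\omega}$.

By a state on $\fB$ we mean a linear functional $\tau$ with $\tau(1)=1$ and
$\tau(R^{*}R)\geq0$ for all $R$. By Bochner's theorem, a state determines a
probability measure $\mu_{\tau}$ on $\T^{2}$ through
\[
\int s^{j}t^{k}\,d\mu_{\tau}(s,t)=\tau(U^{pj}V^{pk})\qquad(j,k\in\Z).
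\]

\begin{lemma}\label{lem:limit}
Let $\pi$ be a genuine irreducible representation of $E$. There are a
$\zeta$-central sequence $(a_{n},b_{n})$ and a state $\tau$ on $\fB$ such that
\begin{enumerate}
\item[(i)] $\alpha(a_{n})=a_{n}^{-1}$ and $\alpha(b_{n})=b_{n}^{-1}$;
\item[(ii)] $\Theta_{n}(R)\to\tau(R)I$ in the weak operator topology for every
$R\in\fB$;
\item[(iii)] $(1,1)\in\operatorname{supp}\mu_{\tau}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with any $\zeta$-central sequence. If $\alpha(g)=c\,g^{-1}$ and
$t\in\T$, then $\alpha(tg)=t^{2}c\,(tg)^{-1}$. So (i) holds after multiplying
$a_{n}$ and $b_{n}$ by elements of $\T$, which does not affect $\beta$. Along a
subsequence, every $\Theta_{n}(W_{k})$ converges weakly. The limits commute
with $\pi$ by (\ref{eq:asym}), so they are scalars. They define a state $\tau$,
again by (\ref{eq:asym}). Thus every $\zeta$-central sequence has a subsequence
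satisfying (ii).

To obtain (iii), pick $(s_{0},t_{0})\in\operatorname{supp}\mu_{\tau}$ and set
\[
a_{n,m}=r_{n,m}\,a_{n}a_{m}^{-1},
\]
where $r_{n,m}\in\T$ is a square root of $\beta(a_{n},a_{m})$ nearest to $1$.
Then $\alpha(a_{n,m})=a_{n,m}^{-1}$. For fixed $n$ and $m\to\infty$, we have
$r_{n,m}\to1$, $h(a_{n,m})\to h(a_{n})$, and
\[
\pi(a_{n,m}^{pj}b_{n}^{pk})\to\tau(U^{-pj})\,\pi(a_{n}^{pj}b_{n}^{pk})
\quad\text{weakly}.
\]
The weak operator topology is metrizable on bounded sets. Hence, if $m(n)$
grows fast enough, the sequence $(a_{n,m(n)},b_{n})$ is $\zeta$-central,
satisfies (i), and has a subsequence satisfying (ii) with a state $\tau'$ such
that
\[
\tau'(U^{pj}V^{pk})=\tau(U^{-pj})\,\tau(U^{pj}V^{pk}).
\]
This says that $\mu_{\tau'}$ is the image of $\mu_{\tau}\times\mu_{\tau}$ under
$((s,t),(s',t'))\mapsto(s/s',t)$. Its support therefore contains $(1,t_{0})$.
The same modification of the second entries of the new sequence produces a
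measure whose support contains $(1,1)$.
\end{proof}

For an open neighborhood $\cO$ of $1$ in $\widehat{A}$ and $\epsilon>0$, let
$\cP(\cO,\epsilon)$ consist of those $\omega\in\cP$ for which there are
$a,b\in E$ with
\begin{equation}\label{eq:open}
h(a),h(b)\in\cO,\qquad|\beta(a,b)-\zeta|<\epsilon,\qquad
\sum_{j=1}^{3}\|\Theta_{a,b}(D_{j})\xi_{\omega}\|^{2}<\epsilon.
\end{equation}
Here $\Theta_{a,b}$ is formed with $\pi_{\omega}$.

\begin{proposition}\label{prop:dense}
The set $\cP(\cO,\epsilon)$ is open and dense in $\cP$.
\end{proposition}

\begin{proof}
For fixed $a,b$, the sum in (\ref{eq:open}) is a finite linear combination of
values of $\omega$. This proves openness.

Now fix $\omega\in\cP$, write $(\pi,\xi)$ for its GNS pair, and apply Lemma
\ref{lem:limit}. By (i) and (\ref{eq:J}),
\begin{equation}\label{eq:equivariant}
J\Theta_{n}(R)J=\Theta_{n}(\iota(R))\qquad(R\in\fB).
\end{equation}
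In particular $\tau\circ\iota=\tau$. Put
\[
\Delta=\sum_{j=1}^{3}\big(D_{j}^{*}D_{j}+\iota(D_{j})^{*}\iota(D_{j})\big),
\]
so that $\iota(\Delta)=\Delta$ and $\Delta\psi=0$. We first find $R\in\fB$ with
\begin{equation}\label{eq:small}
\tau(R^{*}\Delta R)<\epsilon\,\tau(R^{*}R).
\end{equation}

The element $Y=(2+U^{p}+U^{-p})(2+V^{p}+V^{-p})$ is central and self-adjoint.
The corresponding function $(2+s+\bar{s})(2+t+\bar{t})\geq0$ attains its
maximum on $\T^{2}$ only at $(1,1)$, which lies in the support of $\mu_{\tau}$.
Hence the states
\[
\tau_{N}(S)=\frac{\tau(Y^{N}SY^{N})}{\tau(Y^{2N})}
\]
are well defined, and $\mu_{\tau_{N}}$ tends weakly to the point mass at
$(1,1)$. Since $|\tau_{N}(W_{k})|\leq1$, a subsequence of $(\tau_{N})$
converges pointwise to a state $\tau_{\infty}$. It satisfies
$\tau_{\infty}(D_{1}^{*}D_{1})=\tau_{\infty}(D_{2}^{*}D_{2})=0$. By the
Cauchy--Schwarz inequality, $\tau_{\infty}$ vanishes on $\fB D_{1}+\fB D_{2}$.
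It is therefore given by a density matrix on $\C^{p}$.

Let $e$ be a unit eigenvector of that matrix with positive eigenvalue, and let
$R_{0}\in\fB$ act as $\ip{\cdot}{e}\psi$. Then
\[
\tau_{\infty}(R_{0}^{*}R_{0})>0,\qquad\tau_{\infty}(R_{0}^{*}\Delta R_{0})=0.
\]
So $R=R_{0}Y^{N}$ satisfies (\ref{eq:small}) for a suitable $N$.

Write $R=R_{+}+R_{-}$ with $\iota(R_{\pm})=\pm R_{\pm}$. Since $\tau$ and
$\Delta$ are $\iota$-invariant, the cross terms vanish on both sides of
(\ref{eq:small}). Thus one of $R_{\pm}$ satisfies (\ref{eq:small}). The left
side of that inequality is nonnegative, so after replacing $R$ and normalizing
we have
\[
\iota(R)=\pm R,\qquad\tau(R^{*}R)=1,\qquad\tau(R^{*}\Delta R)<\epsilon.
\]

Put $\xi_{n}=\Theta_{n}(R)\xi$. By (\ref{eq:equivariant}),
$J\xi_{n}=\pm\xi_{n}$. By (\ref{eq:asym}) and (ii),
\[
\ip{\pi(g)\xi_{n}}{\xi_{n}}
=\ip{\Theta_{n}(R^{*}R)\pi(g)\xi}{\xi}+o(1)\longrightarrow\omega(g).
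\]
The convergence is uniform on each compact set $C\subset E$, since $\pi(C)\xi$
is norm compact. In particular $\|\xi_{n}\|\to1$. The positive definite
functions $\omega_{n}$ of the unit vectors $\xi_{n}/\|\xi_{n}\|$ are pure and
$\alpha$-invariant. So they belong to $\cP$ and converge to $\omega$. Finally,
\[
\sum_{j=1}^{3}\|\Theta_{n}(D_{j})\xi_{n}\|^{2}\longrightarrow
\sum_{j=1}^{3}\tau(R^{*}D_{j}^{*}D_{j}R)\leq\tau(R^{*}\Delta R)<\epsilon.
\]
The GNS pair of $\omega_{n}$ is $(\pi,\xi_{n}/\|\xi_{n}\|)$. Hence, for large
$n$, the elements $a_{n},b_{n}$ show that $\omega_{n}\in\cP(\cO,\epsilon)$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem \ref{thm:ext}}

Let $(\cO_{n})$ be a decreasing base of open neighborhoods of $1$ in
$\widehat{A}$. By Proposition \ref{prop:dense} and Baire's theorem,
$\bigcap_{n}\cP(\cO_{n},1/n)$ is a dense $G_{\delta}$ subset of the nonempty
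space $\cP$. Take $\omega$ in this set. The conditions (\ref{eq:open}) provide
a $\zeta$-central sequence with $\Theta_{n}(D_{j})\xi_{\omega}\to0$ for
$j=1,2,3$. The genuine irreducible representation $\pi_{\omega}$ has scalar
commutators and the reflection (\ref{eq:J}). By Proposition
\ref{prop:obstruction}, it has an invisible sequence. \qed

\subsection{Proof of Theorem \ref{thm:two}}

Let $\sigma$ be a factor representation of $G$, and put
\[
E_{\sigma}=(G\times\T)\big/\{(g,t):t\sigma(g)=I\}.
\]
Commutators are central in $G$, so $\sigma$ maps them to scalars. Moreover, an
operator $\sigma(g)$ that commutes with $\sigma(G)$ is scalar, because $\sigma$
is a factor representation. Thus $E_{\sigma}$ satisfies Condition \ref{cond},
and $(g,t)\mapsto t\sigma(g)$ defines a genuine representation of it. Every
genuine representation of $E_{\sigma}$ generates the same von Neumann algebra
as its pullback to $G$.

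Suppose that $G$ is not of type I, and choose $\sigma$ not of type I. By (BK),
the map $h$ associated with $E_{\sigma}$ is not an isomorphism. Theorem
\ref{thm:ext} gives a genuine irreducible representation of $E_{\sigma}$ with
an invisible sequence. Its pullback to $G$ is irreducible. The sequence remains
invisible, because measures on $G$ can be pushed forward to $E_{\sigma}$.

The converse follows from known results. Suppose that $G$ is of type I and that
$\pi$ is irreducible. By (BK), the extension $\tilde{\pi}$ of $\pi$ to
$E_{\pi}$ is the only genuine irreducible representation of that group. The
genuine part of the regular representation of $E_{\pi}$ is therefore a nonzero
multiple of $\tilde{\pi}$, and $\tilde{\pi}$ is square-integrable. The group
$E_{\pi}$ is nilpotent, hence unimodular. By the orthogonality relations, the
orbit of any unit vector $v$ is a bounded continuous frame with respect to Haar
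measure.

By \cite{FS}, some sequence of vectors in this orbit is a frame. After removing
factors in $\T$, it has the form $(\pi(g_{j})v)_{j}$ with $g_{j}\in G$. If $B$
is its upper bound, no element of $G$ occurs more than $B$ times. Deleting
repetitions therefore leaves an orbit frame. \qed

\subsection{Proof of Theorem \ref{thm:discrete}}

Let $G_{1}\leq G$ have finite index and map onto a virtually nilpotent group
$H$ which is not virtually abelian. Among the nilpotent subgroups of finite
index in $H$, choose $N$ of least class $c$. Then $c\geq2$. Write $N_{(1)}=N$
and $N_{(k+1)}=[N_{(k)},N]$ for the lower central series.

We claim that $N/N_{(3)}$ is not virtually abelian. Otherwise some subgroup
$M\leq N$ of finite index satisfies $M_{(2)}\subset N_{(3)}$. By induction,
$M_{(k)}\subset N_{(k+1)}$ for all $k\geq2$. Then $M_{(c)}$ is trivial, which
contradicts the choice of $c$.

By Thoma's theorem \cite{Thoma}, a countable group is of type I only if it is
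virtually abelian. So Theorem \ref{thm:two} gives an irreducible representation
of $N/N_{(3)}$ with an invisible sequence $(w_{n})$. Pull it back to a
representation $\sigma$ of the preimage $G_{2}$ of $N$ in $G_{1}$. The group
$G_{2}$ has finite index in $G$, and $(w_{n})$ is invisible for $\sigma$.

Fix a normalized positive definite function associated with $\sigma$. Its
positive definite extensions to $G$ form a compact face of the set of
normalized positive definite functions on $G$. This face is nonempty, as it
contains the extension by zero. An extreme point yields an irreducible
representation $\pi$ of $G$ whose restriction to $G_{2}$ contains $\sigma$, say
on the subspace $\cH_{\sigma}$.

Write $G$ as the disjoint union of cosets $G_{2}t_{1},\ldots,G_{2}t_{r}$, and
let $(\rho,\nu)$ be a Bessel pair for $\pi$. Let $\rho_{j}$ be the compression
of $\pi(t_{j})\rho\,\pi(t_{j})^{-1}$ to $\cH_{\sigma}$, and define $\nu_{j}$ on
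$G_{2}$ by $\nu_{j}(\{g\})=\nu(\{gt_{j}\})$. Then
\[
I_{\rho,\nu}(w)=\sum_{j=1}^{r}I_{\rho_{j},\nu_{j}}(w)\qquad(w\in\cH_{\sigma}),
\]
where the right side is formed with $\sigma$. Each $(\rho_{j},\nu_{j})$ is thus
a Bessel pair for $\sigma$, and so $I_{\rho,\nu}(w_{n})\to0$. This proves the
first assertion.

For the second, it remains to observe that the irreducible representations of a
virtually abelian group are finite-dimensional. Every nonzero orbit then
contains a basis. \qed

\subsection{Proof of Theorem \ref{thm:fock}}

The Fock representation has scalar commutators. The operator which multiplies
$k$-particle vectors by $(-1)^{k}$ is a reflection. For $j=0,1,2$, let
$T_{n}^{(j)}$ act on the $n$th oscillator as $\ip{\cdot}{e_{0}}e_{j}$. By the
inversion formula for the Weyl transform \cite[Chapter 1]{Folland}, this
rank-one operator is a constant multiple of
\[
\int_{\C}\ip{e_{j}}{D(u)e_{0}}\,D(u)\,du.
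\]
The scalar factor in the integrand is integrable by (\ref{eq:disp}). Hence
$T_{n}^{(j)}=\pi(m_{n}^{(j)})$ with total variations independent of $n$.
Moreover $P_{n}=T_{n}^{(0)}$ tends strongly to $I$, and $T_{n}^{(1)}$ maps the
vacuum to a unit vector.

We verify the remaining hypothesis of Lemma \ref{lem:reduction} for
$T_{n}=T_{n}^{(1)}$. Let $(v,\nu)$ be a Bessel pair with $v\neq0$, let
$x\in\mathcal{D}_{v}$, and put
\[
F(g)=\ip{x}{\pi(g)v},\qquad F_{n}^{(j)}(g)=\ip{T_{n}^{(j)}x}{\pi(g)P_{n}v}.
\]
Lemma \ref{lem:reflection} and the Bessel bound give
\[
F_{n}^{(0)}\approx F,\qquad
F_{n}^{(1)}\approx\ip{T_{n}^{(1)}x}{\pi(\cdot)v},\qquad
C:=\sup_{n}\|F_{n}^{(2)}\|_{L^{2}(\nu)}<\infty.
\]
Separating the $n$th factor and using (\ref{eq:disp}), we find for $g=(z,t)$
that
\[
F_{n}^{(j)}(g)=\frac{\overline{z_{n}}^{\,j}}{\sqrt{j!}}\,F_{n}^{(0)}(g).
\]
For any $r>0$, distinguishing the cases $|z_{n}|\leq r$ and $|z_{n}|>r$ yields
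\[
|F_{n}^{(1)}|\leq\min(|z_{n}|,r)\,|F_{n}^{(0)}|+\frac{\sqrt{2}}{r}\,|F_{n}^{(2)}|.
\]
Every $z\in\ell^{2}$ satisfies $z_{n}\to0$. Since $F_{n}^{(0)}\approx F$,
dominated convergence shows that the first term on the right tends to zero in
$L^{2}(\nu)$. Hence
$\limsup_{n}\|F_{n}^{(1)}\|_{L^{2}(\nu)}\leq\sqrt{2}\,C/r$. Letting
$r\to\infty$ gives $I_{v,\nu}(T_{n}^{(1)}x)\to0$, and Lemma
\ref{lem:reduction} completes the proof. \qed

\end{document}
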